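\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\title{The Density of Smoothable Cusp Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cusp singularity is determined by a hyperbolic conjugacy class in $SL_2(\Z)$. By Looijenga's conjecture, now a theorem, it is smoothable exactly when its dual cycle is anticanonical on a rational surface. We determine how often this happens. Although at least half of all cusps satisfy Wahl's numerical condition, the proportion of smoothable ones among the cusps of trace at most $T$ is asymptotic to $((6-\pi^2/2)\log\log T)^{-1/3}$. Up to a negligible set, the smoothable cusps are those whose resolution contains a chain of $-2$-curves longer than an explicit threshold. The same threshold is asymptotic to the least Milnor number of almost every cyclic quotient singularity. The proof has three parts: (1) a translation of both questions into a noncrossing packing problem for continued fractions, (2) a lower bound for the waste of a packing by induction on scales, and (3) a construction which attains this bound.
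\end{abstract}

\maketitle

\section*{Introduction}

The first question in the deformation theory of a singularity is whether it can be smoothed. Rational surface singularities always can, and a simple elliptic singularity can exactly when its degree is at most $9$. For cusp singularities the answer is much less transparent.

The minimal resolution of a cusp is a cycle $D'$ of rational curves. Let $r$ be its length and put $m=-(D')^2$. Wahl \cite{Wahl} showed that a smoothable cusp satisfies $m\leq r+9$, and the Milnor number of any smoothing is $\mu=11+r-m$. For $r\leq 3$ the inequality is also sufficient, apart from a short list of exceptions \cite{FM}, \cite{FP}. Looijenga \cite{Looij} proved that the dual cycle $D$ of a smoothable cusp is an anticanonical divisor on a rational surface, and conjectured the converse. This was established by Gross-Hacking-Keel \cite{GHK} and by Engel \cite{Engel}. Engel-Friedman \cite{EF} then realized every deformation type of anticanonical pair by a smoothing and found the adjacent rational double points. Recently Park-Shin \cite{PS1} counted the smoothing components of each type.

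Thus a great deal is known about a cusp once it is known to be smoothable. Looijenga's criterion, however, amounts to a search through sequences of blowups. It does not show what the set of smoothable cusps looks like, or whether the exceptions to Wahl's inequality being sufficient are rare or common. The purpose of this paper is to answer these questions asymptotically.

All cycles will be oriented. Cusps then correspond, through the monodromy of the link, to conjugacy classes in $SL_2(\Z)$ of trace greater than $2$, and we order them by the trace. By the prime geodesic theorem \cite{Sarnak1}, the number of cusps of trace at most $T$ is asymptotic to $T^2/(2\log T)$. Duality preserves the trace and exchanges $r$ and $m$, so at least half of them satisfy Wahl's inequality. Put
$$\kappa=6-\frac{\pi^2}{2},\qquad \tau(T)=\frac{6}{\pi^2}\,\log T\,(\kappa\log\log T)^{1/3}.$$

\begin{theorem}\label{A} The number of smoothable cusps of trace at most $T$ is asymptotic to
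$$\frac{T^2}{2\log T}\cdot\frac{1}{(\kappa\log\log T)^{1/3}}.$$
In particular, almost every cusp satisfying Wahl's inequality is not smoothable.
\end{theorem}

We can also say which cusps these are. Call a set of cusps of trace at most $T$ \textsl{negligible} if its size is of smaller order than the number in Theorem~\ref{A}.

\begin{theorem}\label{B} Outside a negligible set of cusps of trace at most $T$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] The cusp is smoothable.
\item[\rm(ii)] $m\leq r-\tau(T)$.
\item[\rm(iii)] The cycle $D'$ contains a chain of at least $\tau(T)$ curves of self-intersection $-2$.
\end{enumerate}
Moreover, for every $s\geq 1$, the proportion of the smoothable cusps of trace at most $T$ which have $\mu\geq s\,\tau(T)$ tends to $1/s$.
\end{theorem}

The threshold also appears for rational singularities. Let $\mu_{\min}(p,q)$ be the least Milnor number of a smoothing of the cyclic quotient singularity $\frac1p(1,q)$. By \cite{Lisca} and \cite{NPP}, it is also the least second Betti number of a symplectic filling of the lens space $L(p,q)$ with its standard contact structure.

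\begin{theorem}\label{C} Let $\eps>0$. For all but $o(T^2)$ of the coprime pairs $0<q<p\leq T$,
$$|\mu_{\min}(p,q)-\tau(T)|\leq\eps\,\tau(T).$$
\end{theorem}

The closest earlier statistical result is due to Sarnak \cite{Sarnak2} and Mozzochi \cite{Mozzochi}: the integer $r-m$ is the Rademacher function of the monodromy, and $(r-m)/\log T$ has a limiting Cauchy distribution. Theorem~\ref{B} places the smoothable cusps in the tail of this law. Small fillings of individual lens spaces are studied in \cite{AMP}, and Orevkov \cite{Orevkov} gave an algorithm for the related problem of recognizing quasipositive $3$-braids. The description of smoothings by triangulated polygons, from which we start, is not new. It is due to Christophersen \cite{Chr} and Stevens \cite{Stevens} for cyclic quotients, is implicit in \cite{FM} for cusps, and has been extended to quotient cusps in \cite{PS2}.

Here is an informal account of the exponent $1/3$. The partial quotients of the relevant continued fraction play alternately the roles of bins and items. A smoothing is roughly a way of putting the items into the bins along noncrossing chords, and its Milnor number is the unused capacity. Suppose that the small partial quotients already force a waste of $\rho$ per term. A larger bin can usually be filled from one of its two sides. It causes new waste only when it is hemmed in by two large items, and the expected cost of such triples is proportional to $\rho^{-2}$ for each doubling of the scale. Hence $\rho^3$ grows linearly with the number of scales, which is of order $\log\log T$. The main difficulty is that a bin might instead be filled by distant items, and one has to prove that this does not help.

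Our results are statistical. They do not replace Looijenga's criterion for an individual cusp, and we obtain no useful rate of convergence.

The paper is organized in five sections. Section 1 fixes notation and recalls some properties of the Gauss measure. Section 2 passes from smoothings to triangulations, and from triangulations to packings. The lower bound for the waste is proved in Section 3, and the matching construction is given in Section 4. In Section 5 we transfer these results to the counting problems and prove the three theorems.

\section{Preliminaries}

\subsection{Cusps and continued fractions}

A \textsl{word} is a sequence $\z=(z_1,\dots,z_N)$ of positive integers, its \textsl{digits}, with $N$ even. Writing $2^b$ for a string of $b$ twos, put
$$d(\z)=(z_1+2,\,2^{z_2-1},\,z_3+2,\,2^{z_4-1},\dots,z_{N-1}+2,\,2^{z_N-1}).$$
The cusp of $\z$ is the one whose dual cycle $D$ has negative self-intersections $d(\z)$, with the usual modification for cycles of length one. Its own cycle $D'$ is then $(2^{z_1-1},z_2+2,\dots,2^{z_{N-1}-1},z_N+2)$. So $r$ is the sum of the digits of odd index, $m$ is the sum of those of even index, and the charge of $D$ is $Q=12+r-m$. Cusps correspond to words up to rotation by an even number of places, and the monodromy has the trace of $\prod_i\left(\begin{smallmatrix}z_i&1\\1&0\end{smallmatrix}\right)$; see \cite{Hirz}, \cite{Looij}. If $[0;z_1,\dots,z_N]=p_N/q_N$ in lowest terms, this trace lies between $q_N$ and $q_N+p_N$. We call $q_N$ the \textsl{denominator} of the word.

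Let $P(\z)$ be a convex $m$-gon whose vertices $v$ carry the entries $d_v$ of $d(\z)$. An odd index $i$ corresponds to a vertex $v_i$ of weight $z_i+2$. An even index $j$ corresponds to the $z_j$ sides between $v_{j-1}$ and $v_{j+1}$, where $v_{N+1}=v_1$.

\subsection{The Gauss measure}

Let $(z_i)_{i\in\Z}$ be the stationary sequence of partial quotients under the Gauss measure, and put $\gamma=1/(2\log2)$. We use the following facts \cite[Chapter 1]{IK}. The law of the sequence is invariant under reversal, and for integers $y\geq1$,
\begin{equation}\label{tail}\Prob(z_i\geq y)=\log_2(1+1/y)\sim 2\gamma/y.\end{equation}
If the event $A$ depends on the digits of index $\leq t$ and $B$ on those of index $>t+g$, where $g\geq0$, then
\begin{equation}\label{mix}\frac12\leq\frac{\Prob(A\cap B)}{\Prob(A)\Prob(B)}\leq2,\qquad \frac{\Prob(A\cap B)}{\Prob(A)\Prob(B)}=1+O(e^{-cg}).\end{equation}
Here and below $c$ and $C$ are positive constants. So conditioning on boundedly many digits, or on the past of a stopping time, changes the probability of an event depending on an interval of the remaining digits by at most a bounded factor.

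Cut $\Z$ into consecutive intervals, and let $\xi_j$ be a centered function of the digits in the $j$-th interval and boundedly many of its neighbors. By \eqref{mix}, Shao's inequality \cite{Shao} applies: for $p\geq2$,
\begin{equation}\label{shao}\E\max_{t\leq\ell}|\xi_1+\dots+\xi_t|^p\leq C_p\big(\ell^{p/2}\max_j\|\xi_j\|_2^p+\ell\max_j\|\xi_j\|_p^p\big).\end{equation}
We use this together with $\E[z_i^p;z_i\leq y]=O(y^{p-1})$ and $\E[z_i;y'<z_i\leq y]=O(\log(2y/y'))$.

Intervals of indices are always intervals of integers. For a finite set $A\subseteq\Z$ put
$$X(A)=\sum_{i\in A\text{ odd}}(z_i+6)-\sum_{j\in A\text{ even}}z_j.$$
Truncating the digits at $y$ and applying \eqref{tail} and \eqref{shao} with $p=2$ gives
\begin{equation}\label{osc}\Prob\big(|X(I)|\geq y\text{ for some interval }I\subseteq(s,s+\ell]\big)\leq C\ell/y.\end{equation}

In Sections 3 and 4, $N$ is a large integer, and
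$$\lambda=\log N,\qquad \rho(N)=\gamma(\kappa\lambda)^{1/3}.$$

\begin{lemma}\label{lln} Let $\ell\geq\lambda^2$ be even. Let $Z_0$, with $|Z_0|\leq1$, be a function of the digits within $3\ell$ of $(0,\ell]$, and let $Z_j$ be its shift by $j\ell$. Outside an event of probability $O(N^{-20})$, every interval $I\subseteq[0,N]$ satisfies $|\sum_{j\in I}(Z_j-\E Z_0)|\leq\lambda\sqrt{|I|}$.
\end{lemma}
\begin{proof} By \eqref{mix}, the joint law of the $Z_j$ with $j$ in one residue class mod $8$ is at most twice the product law. Hoeffding's inequality bounds the probability of failure for a given $I$ by $Ce^{-c\lambda^2}$.
\end{proof}

\section{Triangulations and packings}

\subsection{Smoothings and triangulations}

Given a triangulation of $P(\z)$ by diagonals, let $t_v$ be the number of triangles at $v$. We assume throughout that $N\geq10$.

\begin{proposition}\label{tri} {\rm(i)} If $P(\z)$ has a triangulation with $t_v\leq d_v$ for all $v$, then the cusp of $\z$ is smoothable.

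\smallskip\noindent{\rm(ii)} If the cusp of $\z$ is smoothable, then there are a triangulation and a set $F$ of three or four vertices, spanning a union of triangles, such that $t_v\leq d_v$ for $v\notin F$ and $\sum_{v\notin F}(d_v-t_v)\leq Q$.

\smallskip\noindent{\rm(iii)} Write $p/q=[z_2;z_3,\dots,z_N]$ with $N$ even, choose $z_1$ arbitrarily, and put $F=\{v_1\}$. Then $\mu_{\min}(p,q)+1$ is the minimum of $\sum_{v\notin F}(d_v-t_v)$ over the triangulations with $t_v\leq d_v$ for $v\notin F$.
\end{proposition}
\begin{proof} By \cite{Looij}, \cite{GHK}, \cite{Engel}, the cusp is smoothable if and only if there is an anticanonical pair $(Y,D)$. A corner blowup of a pair glues a triangle to a side of the dual polygon. It inserts an entry $1$ in the sequence of negative self-intersections and raises both neighbors by $1$. An interior blowup raises one entry by $1$.

For (i), identify one triangle with three lines in $\Pee^2$ and make the corner blowups prescribed by the other triangles. The resulting entries are at most $t_v$, and interior blowups raise them to $d_v$.

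For (ii) we use \cite[\S2]{Friedman}. Every pair arises from a pair of length at most $4$ by corner blowups followed by interior blowups. The charge of a pair is nonnegative, is unchanged by a corner blowup, and rises by $1$ under an interior blowup. Let $F$ be the set of components of the first cycle in this sequence of length at least $3$, and triangulate its polygon arbitrarily. For $v\notin F$, the number of interior blowups on $v$ is then $d_v-t_v$.

In (iii), the Hirzebruch-Jung expansion of $p/(p-q)$ is $d(\z)$ without its first entry. By \cite{Chr}, \cite{Stevens} the smoothing components correspond to the stated triangulations, and the Milnor number is $\sum_{v\notin F}(d_v-t_v)-1$; see \cite{Lisca}, \cite{NPP}.
\end{proof}

\subsection{Packings}

\begin{definition} Given the digits, an odd integer $i$ is a \textsl{bin} of capacity $z_i+6$, and an even integer $j$ is an \textsl{item} of size $z_j$. A \textsl{packing} of $S\subseteq\Z$ assigns some items of $S$ to bins of $S$. Join each assigned item to its bin by a semicircle in the upper half plane, called a \textsl{chord}. We require:
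\begin{enumerate}
\item[(i)] The \textsl{load} of a bin, i.e.\ the total size of its items, is at most its capacity.
\item[(ii)] No two chords cross.
\item[(iii)] Every item of $S$ lying under a chord is assigned.
\end{enumerate}
The \textsl{waste} $w(A)$ of $A\subseteq S$ is the total unused capacity of the bins in $A$. We write $k(A)$ for the number of maximal intervals of $A$.
\end{definition}

The \textsl{block} $\beta(i)$ of a bin $i$ is the intersection of $S$ with the smallest interval containing $i$ and its items. Its parts strictly to the left and to the right of $i$ are the \textsl{half-blocks} of $i$. Conditions (ii) and (iii) have the following immediate consequences. Every item of a block is assigned within the block. If a bin lies in a half-block, then so does its block. Hence two blocks are nested or disjoint, and $w(\beta)=X(\beta)$ for every block. Finally, if we remove some blocks from $S$, from a block, or from a half-block, the remaining set inherits a packing in which every bin has the same load as before.

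\begin{lemma}\label{topack} Take a triangulation and a set $F$ as in {\rm(ii)} or {\rm(iii)} of Proposition~\ref{tri}. After an even rotation of $\z$, which is trivial in case {\rm(iii)}, there is a packing of a set $S\subseteq[1,N]$ with $|S|\geq N-12$, $k(S)\leq12$ and
$$w(S)\leq\sum_{v\notin F}(d_v-t_v)+3N+18.$$
\end{lemma}
\begin{proof} Call the $v_i$ and the vertices of $F$ \textsl{posts}. They cut the boundary into arcs whose interior vertices have $t_v\leq2$. The \textsl{apex} of a side is the third vertex of its triangle.

Consider an arc. If all of its interior vertices have $t_v=2$, then its sides have a common apex. Assign the arc to this apex if that is a post. If not, the arc has at most two sides, and we assign it to one of its ends. Suppose instead that an interior vertex has $t_v=1$. As $m\geq5$, one of its neighbors $v'$ has $t_{v'}\geq3$, and so is an end of the arc. Moving along the arc, we see that all sides except the first have apex $v'$. Assign the arc to $v'$.

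These assignments can be drawn in the polygon without crossing each other or the sides of the polygon spanned by $F$. A post $v$ receives at most $t_v+4$ sides, which is at most $z_i+6$ if $v=v_i\notin F$. Let $t(F)=\sum_{v\in F}t_v$ and $\Sigma=\sum_{v_i\notin F}z_i$. The unused capacity outside $F$ is at most $\Sigma+3N-m+t(F)+4|F|$. Since $\sum_vt_v=3m-6$,
$$\sum_{v\notin F}(d_v-t_v)=\Sigma-m+t(F)+6-2|F|.$$
This gives the bound on the waste.

To obtain $S$, delete the bins in $F$, the items having a vertex of $F$ in their interior, and the at most eight bins which receive an arc of such an item. No chord between remaining indices passes over a vertex of $F$. Nor does it pass over one of the other deleted bins, since each of these is joined to an arc ending in $F$. Rotate the word so that it begins or ends with a deleted index. The remaining chords then form a packing of $S$.
\end{proof}

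For the converse we need a little slack. A packing is \textsl{admissible} if each bin $i$ of positive load has load at most $z_i-6\nu_i$, where $\nu_i\geq1$ is the number of bins of positive load in $\beta(i)$.

\begin{lemma}\label{totri} Suppose that $[2,N]$ has an admissible packing whose unassigned items have total size $u$. Then $P(\z)$ has a triangulation with $t_v\leq d_v$ for $v\neq v_1$ and $t_{v_1}\leq u+N$.
\end{lemma}
\begin{proof} The items of a nonempty half-block of $i$ form a boundary arc from $v_i$ to another vertex $v_{i'}$, its far vertex. Draw the segment $v_iv_{i'}$. These segments do not cross. They cut the polygon into regions, possibly degenerate: one for each nonempty half-block, owned by $v_i$, and one more, owned by $v_1$. Triangulate each region by the diagonals from its owner.

A vertex is the far vertex of at most two half-blocks, and lies in at most one triangle of each of their regions. Apart from these and the regions which it owns, it lies in at most one region, and there in at most two triangles. Thus vertices of weight $2$ have $t_v\leq2$, empty bins have $t_v\leq4$, and a bin $i$ of load $\ell>0$ has $t_v\leq\ell+2\nu_i+2$. Likewise $t_{v_1}\leq u+N$.

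If an empty bin $v$ has $t_v=4$, then its two neighbors in the last mentioned region are loaded bins. Flip the diagonal from $v$ to the owner of that region. This makes $t_v=3\leq d_v$ and adds one triangle at each neighbor. The flips involve distinct triangles, and a loaded bin is affected at most twice. By admissibility it still has $t_v\leq d_v$.
\end{proof}

\section{A lower bound for the waste}

In this section and the next, the digits are random. For $\rho\geq0$ and $n\geq1$, consider the property
$$H(\rho,n):\quad\text{every packing of every $S\subseteq[1,N]$ has }w(S)\geq\rho\,(|S|-n\,k(S)).$$
It holds trivially for $\rho=0$. We shall increase $\rho$ in steps at the expense of $n$. Put
$$e(A)=w(A)-\rho|A|,\qquad X_\rho(A)=X(A)-\rho|A|.$$

Fix a packing of $S$ and a set $B$ of its bins. The \textsl{atoms} are the sets $\{i\}$ for $i\in B$, together with what remains of $S$, and of each half-block of a bin of $B$, after removing all blocks of bins of $B$ which it contains. They partition $S$ and have at most $k(S)+4|B|$ maximal intervals in all. Blocks and half-blocks of bins of $B$ are unions of atoms. If $H(\rho,n)$ holds, then $e(A)\geq-\rho n\,k(A)$ for each atom $A$. Hence
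\begin{equation}\label{atoms}\sum_A|e(A)|\leq e(S)+2\rho n\,(k(S)+4|B|).\end{equation}
The \textsl{variation} of a union of atoms is the sum of $|e(A)|$ over them.

\subsection{The waste is superlinear}

Fix $\rho_0>0$. Constants in this subsection may depend on $\rho_0$. The next lemma is the usual Green function estimate for a Cauchy process.

\begin{lemma}\label{hit} Let $G\geq C$, let $x$ be large in terms of $G$, and let $0\leq\rho\leq\rho_0$ and $s\in\Z$. Consider the values $X_\rho((s,t])$ for $s\leq t\leq s+Gx$.
\begin{enumerate}
\item[\rm(i)] For $|y|\geq40$, the probability that one of them is within $19x$ of $yx$ is at most $(\log^+(G/|y|)+C)/\log G$.
\item[\rm(ii)] The probability that none of them lies in $[-5x,-x]$ is at least $c/\log G$.
\end{enumerate}
The same holds for intervals extending to the left of $s$.
\end{lemma}
\begin{proof} As $x\to\infty$, the process $t\mapsto X_\rho((s,s+tx])/x$ converges in the Skorokhod topology to the Cauchy process with L\'evy measure $\gamma\,dy/y^2$ and drift $3-\rho$ (cf.\ \cite{TK}). Indeed, the digits exceeding $\eps x$ converge to a Poisson process by \eqref{tail} and \eqref{mix}, and by \eqref{shao} the alternating sum of the others is negligible as $\eps\to0$. Uniformity in $\rho$ and $y$ follows by taking subsequences. So for (i) it suffices to bound the probability that the limit hits $A=[y-20,y+20]$ by time $G$.

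The limit has transition density $t^{-1}\phi(v/t)$, where $\phi$ is a Cauchy density, and
$$\int_0^Gt^{-1}\phi(v/t)\,dt=\phi(0)\log^+(G/|v|)+O(1).$$
The expected time spent in $A$ up to time $2G$ is therefore $40\phi(0)\log^+(G/|y|)+O(1)$. Starting from a point of $A$, the expected time up to $G$ is $40\phi(0)\log G+O(1)$. By the strong Markov property the hitting probability is at most the quotient, which proves (i).

Choose a constant $y_0$ such that the bound in (i) is at most $1-1/\log G$ for $|y|\geq y_0$. With probability at least $c$, the values stay above $-x$ until time $s+x$ and then exceed $y_0x$, since in the limit one early large jump achieves this. Now (ii) follows from (i) and \eqref{mix}. The last statement holds by reversal.
\end{proof}

\begin{proposition}\label{base} There is $\delta=\delta(\rho_0)>0$ such that, for $N$ large, $0\leq\rho\leq\rho_0$ and $n\geq1$, the property $H(\rho,n)$ implies $H(\rho+\delta,\lambda^6n)$ outside an event of probability $N^{-10}$.
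\end{proposition}
\begin{proof} Fix a large integer $G$ and put
$$K=(\log G)^5,\quad g=\lfloor G/(32K^2)\rfloor,\quad\delta=1/(100GK),\quad x=2\lceil n\lambda^2\rceil.$$
The \textsl{cells} are the intervals $(jGx,(j+1)Gx]$. Define the \textsl{level} $h$ by $h(t)-h(s)=X_\rho((s,t])$ and $h(0)=0$.

\smallskip\noindent\textbf{Step 1: Anchors.} A bin $i$ in a cell $U$ is an \textsl{anchor} if its capacity lies in $[3x,4x]$ and $X_\rho(I)\notin[-5x,-x]$ for every interval $I\subseteq U$ of the form $(i,t]$ or $[t,i)$. Two anchors $i<i'$ of $U$ have levels at least $x$ apart, since otherwise $X_\rho((i,i'))\in[-5x,-x]$.

By Lemma~\ref{hit}(ii) and \eqref{mix}, the number of anchors in a cell has mean at least $cG/(\log G)^2$. Its second moment is at most $CG^2$. By the Paley-Zygmund inequality, it is at least $G/K$ with probability at least $2/K$. Call such a cell \textsl{good}, and mark $\lceil G/K\rceil$ of its anchors by a rule depending only on its digits.

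An interval $V$ to the right of a good cell $U$ \textsl{echoes} $U$ if there are consecutive marked anchors $i_1>\dots>i_g$ of $U$ and points $t_1<\dots<t_g$ of $V$ such that the numbers $h(t_j)-h(i_j)$ are all within $5x$ of each other. We claim that, if $U$ precedes a stopping time $\sigma$, then
\begin{equation}\label{echo}\Prob\big((\sigma,\sigma+Gx]\text{ echoes }U\ \big|\ \text{digits up to }\sigma\big)\leq C/G.\end{equation}
By \eqref{osc} we may assume that $|h-h(\sigma)|\leq G^2x$ on this interval. There are at most $G$ choices for the anchors, and then at most $3G^2$ choices of $u\in x\Z$ with $|h(t_j)-h(i_j)-u|\leq6x$ for all $j$. Let $b=\lceil(\log G)^2\rceil$. Since the levels of the anchors are $x$-separated, we can greedily choose $b$ of them, in order, with successive levels at least $gx/(3b)$ apart. The level must then visit $b$ prescribed targets in order. Apply Lemma~\ref{hit}(i) at the successive first visits. As $Gb/g$ is bounded by a power of $\log G$, each visit after the first has conditional probability at most $1/2$. Since $3G^32^{1-b}\leq1/G$, the claim follows.

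\smallskip\noindent\textbf{Step 2: An efficient packing produces echoes.} Suppose that $H(\rho,n)$ holds and that a packing of $S$ violates $H(\rho+\delta,\lambda^6n)$. Put $k=k(S)$. Then $e(S)<\delta|S|$ and $|S|>\lambda^6nk$. So the number $M$ of cells contained in $S$ satisfies $M\sim|S|/(Gx)$ and $M\geq\lambda^3k$. By Lemma~\ref{lln} we may assume that at least $M/K$ of them are good. Let $B$ be the set of their marked anchors. By \eqref{atoms}, the variation of $S$ is at most $2\delta|S|\leq0.03\,xM/K$.

If $i\in B$ and $\beta(i)$ lies in the cell of $i$, then $\beta(i)$ has variation at least $x/4$. For otherwise the load of $i$ is at least $5x/2$, so one half-block $I$ contributes a load $\ell\in[5x/4,4x]$. Then $X_\rho(I)=e(I)-\ell\in[-5x,-x]$, contradicting the definition of an anchor. After discarding at most $0.12\,M/K$ good cells, each marked anchor $i$ therefore has a half-block whose far end $t(i)$ lies outside its cell. Fix such a choice. Note that $i$ and $t(i)$ are joined by a chord.

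The cells cut the intervals of $S$ into at most $2M$ \textsl{pieces}. Join the piece of each $i$ to that of $t(i)$. The resulting simple graph is outerplanar, so it has at most $4M$ edges. Discard the at most $M/(4K)$ cells of degree greater than $32K$. Since chords do not cross, the marked anchors of a remaining cell $U$ whose far ends lie in a given piece are consecutive. So some $g$ consecutive marked anchors have their far ends in one piece $V$. By symmetry under reversal, we may suppose that $V$ is to the right of $U$ for at least $0.3\,M/K$ cells.

For such a cell, let $i_1>\dots>i_g$ be these anchors and $t_1<\dots<t_g$ their far ends. Let $I_1\subset\dots\subset I_g$ be the half-blocks, and let $\ell_j\in[0,4x]$ be the load which $I_j$ contributes to $i_j$. For $j<j'$,
$$\big(h(t_{j'})-h(i_{j'})\big)-\big(h(t_j)-h(i_j)\big)=e(I_{j'}\setminus I_j)-\ell_{j'}+\ell_j.$$
Hence $[t_1,t_g]$ echoes $U$ if $I_g\setminus I_1$ has variation at most $x$. The chords do not cross and each of them leaves its cell, so the sets $I_g\setminus I_1$ of different cells are disjoint. We obtain $M'=\lceil M/(4K)\rceil$ good cells which are echoed, in a noncrossing pattern, by disjoint subintervals of pieces to their right.

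\smallskip\noindent\textbf{Step 3: So many echoes are improbable.} Fix $S$. There are at most $\binom{M}{M'}\binom{2M+M'}{M'}\leq(CK^2)^{M'}$ ways to choose the cells and the multiset of pieces. As with a system of parentheses, these determine which piece belongs to which cell, and the order of the echoes. Reveal the digits from left to right, stopping each time the next required echo is completed. By \eqref{echo}, all of them are completed with probability at most $(C/G)^{M'}$. For $G$ large, the total for $S$ is at most $e^{-M'}\leq\exp(-\lambda^3k/(4K))$. There are at most $N^{2k}$ sets with $k(S)=k$, and summing over $k$ finishes the proof.
\end{proof}

\subsection{The sharp bound}

The constant $\kappa$ comes from the integral
\begin{equation}\label{integral}\iint_{\substack{u,u'>0\\u+u'<1}}\frac{1-u-u'}{(1-u)(1-u')}\,du\,du'=2+\int_0^1\frac{\log(1-u)}{u}\,du=2-\frac{\pi^2}6=\frac\kappa3.\end{equation}

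\begin{proposition}\label{step} For every $0<\eps<1$ there is a $\rho_0$ with the following property. Let $N$ be large, $\rho_0\leq\rho\leq\lambda$ and $n\geq1$, and put
$$J=\lfloor\sqrt\rho\rfloor,\qquad\Delta=\frac{\kappa\gamma^3J\log2}{3\rho^2}.$$
Then $H(\rho,n)$ implies $H(\rho+(1-\eps)\Delta,\,2^J\lambda^{15}n)$ outside an event of probability $N^{-10}$.
\end{proposition}
\begin{proof} Fix $\eta>0$ small in terms of $\eps$, and then take $\rho_0$ large. Implied constants may depend on $\eta$. Write $\langle y\rangle$ for the least power of $2$ which is at least $y$. The \textsl{scales} are the numbers $x=2^jx_0$ for $0\leq j<J$, where $x_0=\langle n\lambda^2\rangle$. Put $L=\langle\rho^32^Jx_0\rangle$, and at scale $x$ put $G=\langle\rho^{3/2}x\rangle$. Note that $\rho n\leq x/\lambda$.

\smallskip\noindent\textbf{Step 1: Triples.} A \textsl{triple} of scale $x$ consists of a bin $i$ with $a=z_i\in[x,2x)$ and items $i-s<i<i+t$ such that
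$$z_{i-s}\geq a-\rho s+10\eta a,\qquad z_{i+t}\geq a-\rho t+10\eta a,$$
and such that the \textsl{gain} $a-\rho s-\rho t-3\eta a$ is nonnegative. It is \textsl{quiet} if
$$|X(I\setminus\{i-s,i,i+t\})|\leq\eta(a+\rho|I|)$$
for all intervals $I$ with $i\in I\subseteq[i-L,i+L]$.

For a quiet triple, every other index $j$ within $L$ of $i$ has $z_j\leq2\eta(a+\rho|j-i|+\rho)$. It follows that distinct quiet triples, of any scales, have disjoint spans $[i-s,i+t]$. Indeed, if they had the same bin, an item of one would violate this bound for the other. If they had different bins and overlapping spans, the larger bin would violate it for the smaller.

At each scale, cut $\Z$ into the intervals $(jG,(j+1)G]$. In each of them \textsl{select} the leftmost quiet triple of that scale, if there is one, whose bin is at distance at least $\eta G$ from both ends. We estimate the expected gain of this selection. By \eqref{tail} and \eqref{mix}, the expected total gain of all triples of scale $x$, per unit length, is asymptotic to
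$$\frac{\gamma^3\log2}{\rho^2}\iint_{u,u'>0}\frac{(1-u-u'-3\eta)_+}{(1-u+10\eta)(1-u'+10\eta)}\,du\,du'.$$
The integral tends to $\kappa/3$ as $\eta\to0$. If a triple is not quiet, then for one of the $O(\sqrt\rho)$ numbers $\ell=2^jx/\rho\leq 8L$ there is an interval $I\subseteq[i-\ell,i+\ell]$ which avoids the triple and has $|X(I)|\geq\eta\rho\ell/8$. By \eqref{osc}, this has conditional probability $O(\rho^{-1/2})$. An interval of length $G$ contains on average $O(\rho^{-1/2})$ bins of triples, and $O(\rho^{-1})$ pairs of bins of triples with disjoint spans. So selecting only one loses a fraction $O(\rho^{-1/2})$ of the expected gain. Summing over the scales, the selected triples have expected gain at least $(1-\eps/4)\Delta$ per unit length.

\smallskip\noindent\textbf{Step 2: Short blocks.} Assume $H(\rho,n)$, and fix a packing of $S$ with $k=k(S)$. Consider the selected triples with $[i-L,i+L]\subseteq S$. Call such a triple \textsl{short} if $\beta=\beta(i)$ is contained in $[i-L,i+L]$, and \textsl{long} otherwise.

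The block of a short triple does not contain $i-s$. Otherwise $|\beta|\geq s$ and
$$\rho|\beta|-\rho n\leq w(\beta)=X(\beta)\leq6+\rho s-9\eta a+\eta\rho|\beta|.$$
This gives $9\eta a\leq\eta\rho s+6+\rho n$, which is false because $\rho s\leq a$. Likewise $i+t\notin\beta$. So $\beta$ lies in the span, $\rho|\beta|\leq\rho s+\rho t\leq a$, and
$$e(\beta)=X(\beta)-\rho|\beta|\geq a-\rho s-\rho t-2\eta a.$$
This exceeds the gain by at least $\rho n$. Remove these disjoint blocks from $S$ and apply $H(\rho,n)$ to the rest. We get
\begin{equation}\label{gain}w(S)\geq\rho(|S|-nk)+(\text{total gain of the short triples}).\end{equation}

\smallskip\noindent\textbf{Step 3: Long blocks.} Fix a scale. The blocks of its long triples form a forest under inclusion, with at most $|S|/L$ leaves. It splits into at most $2|S|/L$ chains in which each block is the only child of the next. Divide these chains into runs $\beta_0\subset\beta_1\subset\beta_2\subset\beta_3$, leaving over at most $6|S|/L$ blocks. The sets $\beta_3\setminus\beta_0$ are disjoint. So all but $|S|/L+k$ of them have at most $L$ elements and consist of two intervals $I$ and $I'$, possibly empty, one on each side of $\beta_0$.

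Such a set contains three selected bins. Two of them lie in the same interval, say $I$. Then $|I|\geq2\eta G$, and quietness gives $X(I)\leq\rho|I|/4$. But
$$X(I)+X(I')=w(\beta_3\setminus\beta_0)\geq\rho(|I|+|I'|-2n).$$
Hence $X(I')\geq\rho(|I'|+\eta G)$.

A \textsl{window} of our scale is an interval $W=(j\ell,(j+2)\ell]$, where $\ell$ is a power of $2$ with $G\leq\ell\leq L$. Let $\nu(W)$ be the largest number of disjoint subintervals of $W$ with $X\geq\eta\rho\ell/2$. Every $I'$ above is such a subinterval of a window whose first half meets $S$. So the number of long triples of this scale is at most
\begin{equation}\label{long}4\sum_W\nu(W)+10|S|/L+4k,\end{equation}
the sum being over these windows. By \eqref{osc} and \eqref{mix}, applied at successive stopping times, $\Prob(\nu(W)\geq j)\leq(C/\rho)^j$. In particular we may assume that $\nu(W)\leq\lambda^2$ for all windows meeting $[1,N]$.

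\smallskip\noindent\textbf{Step 4: Conclusion.} Let $Z_j$ be the total gain of the selected triples with bin in $(jL,(j+1)L]$, minus the sum of $8x\min(\nu(W),\lambda^2)$ over all scales $x$ and all their windows with first half in this interval. Then $|Z_j|\leq\lambda^2L$. The subtracted term has mean $O(JL\rho^{-5/2})$, so $\E Z_j\geq(1-\eps/2)\Delta L$.

A triple of scale $x$ has gain at most $2x$, and the sum of all scales is at most $L/\rho^3$. So by \eqref{long}, the total gain of the short triples is at least
$$\sum_jZ_j-O(|S|/\rho^3+kL),$$
where we sum over the intervals meeting $S$. These form at most $k$ runs. Since $\Delta\geq\lambda^{-2}$, Lemma~\ref{lln} shows that this quantity is at least $(1-\eps)\Delta|S|-O(\lambda^9kL)$, simultaneously for all $S$. As $L\leq2^{J+2}\lambda^5n$, the proposition follows from \eqref{gain}.
\end{proof}

\begin{theorem}\label{lower} Let $0<\eps<1$. Then $H((1-\eps)\rho(N),N/\lambda)$ holds with probability $1-O(N^{-9})$.
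\end{theorem}
\begin{proof} Take $\rho_0$ from Proposition~\ref{step}. Boundedly many applications of Proposition~\ref{base} give $H(\rho_0,\lambda^C)$. Now apply Proposition~\ref{step} repeatedly, until the sum of the numbers $J\log2$ first exceeds $(1-\eps)\lambda$. Each step increases $\rho^3$ by at least $(1-\eps)\kappa\gamma^3J\log2$ and by at most twice this. So $\rho$ remains $O(\lambda^{1/3})$, and at the end $\rho^3\geq(1-\eps)^2\rho(N)^3$. Each step increases $\rho^{5/2}$ by at least a constant, so there are $O(\lambda^{5/6})$ steps. At the end, $\log n\leq(1-\eps)\lambda+O(\lambda^{5/6}\log\lambda)$, whence $n\leq N/\lambda$.
\end{proof}

\section{Construction of efficient packings}

We build an admissible packing of $\Z$, filling small bins first. Put
$$R=\lambda^{1/3},\qquad M=R^{1/100},\qquad x_j=M^je^{R/M},\qquad H_j=M^3x_j/R.$$
Bins with $z_i\leq x_0$ stay empty. Stage $j\geq0$ treats the bins with $x_j<z_i\leq x_{j+1}$. Divide these into \textsl{groups}, the maximal sets in which consecutive members are at most $2H_j$ apart. A group of more than three bins stays empty. To the bins of any other group, assign so far unassigned items within distance $H_j$ of the group, so as to maximize the total load. We require that the packing remains admissible and that no chord passes over a bin with $z_i>x_{j+1}$. Ties are broken by a translation invariant rule.

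Different groups do not interact, and a block of stage $j$ has length at most $7H_j$. By induction, the load of a bin of stage $j$ depends only on the digits within distance $O(H_j)$. Define the \textsl{loss} of a bin $i$ to be $z_i$ minus its load, and put
$$f(y)=\tfrac12\,\E[\text{loss of the bin }1\,;\,z_1\leq y].$$
Then $f(x_0)\sim\gamma R/M$, and $0\leq f(y)-f(y')\leq C\log(2y/y')$ for $y'\leq y$.

\begin{proposition}\label{incr} Uniformly over the $j$ with $x_j\leq N$ and $f(x_j)\leq R$,
$$f(x_{j+1})-f(x_j)\leq(1+o(1))\frac{\kappa\gamma^3\log M}{3f(x_j)^2}.$$
\end{proposition}
\begin{proof} Write $x=x_j$ and $H=H_j$, and put
$$y_0=x/\lambda^{10},\qquad y_1=x/M^5,\qquad y_2=x/M^{20},\qquad\rho=f(y_0).$$
Then $\rho\sim f(x)$ and $R/(2M)\leq\rho\leq R$. Digits at most $y_0$ are called \textsl{tiny}. Fix a bin $i$ and condition on $z_i=a\in(x,Mx]$. We claim that its expected loss is at most
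\begin{equation}\label{loss}(1+o(1))\frac{\kappa\gamma^2a}{3\rho^2}+O\Big(\frac{a^2}{Mx\rho^2}\Big)+o\Big(\frac{x}{R^2}\Big).\end{equation}
Summing against $\frac12\Prob(z_i=a)\sim\gamma/a^2$ then proves the proposition.

Let $W$ be the set of indices within $10H$ of $i$. Outside an event of probability $O(1/\lambda)$, which contributes $o(x/R^2)$, the following hold:
\begin{enumerate}
\item[(a)] At most $y_0$ digits in $W$ exceed $x_0$.
\item[(b)] For each interval $I\subseteq W$, the total size of the tiny items in $I$, minus the total load of the tiny bins in $I$, is within $y_2$ of $\rho|I|$.
\end{enumerate}
Here (a) follows from Markov's inequality. The summands in (b) have mean $\rho$ per index, and depend only on digits within distance $y_0$. On a segment of length $y_0$, the sum of their absolute values is at most the sum of the tiny digits, which has second moment $O(y_0^2\lambda^2)$. Use this bound directly near $i$, and apply \eqref{shao} to the remaining segments on either side. The maximal error has second moment $O(Hy_0\lambda^2)=O(x^2\lambda^{-8})$, and (b) follows.

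Consider the non-tiny digits in $W\setminus\{i\}$. Let $\sigma_1$ be their sum with the largest omitted, and $\sigma_2$ their sum with the two largest omitted. We distinguish three cases:
$$(1)\ \ \sigma_1\leq y_1;\qquad(2)\ \ \sigma_1>y_1,\ \sigma_2\leq y_2;\qquad(3)\ \ \sigma_1>y_1,\ \sigma_2>y_2.$$
In the first two, the group of $i$ has at most three bins. The loss of $i$ is then at most the total loss of the group under any permitted assignment, so it suffices to exhibit one.

Lay the unassigned items end to end, as segments of length equal to their sizes, and mark the untreated bins as points between them. Call this line the \textsl{shelf}. If an interval $I\subseteq W$ cuts no existing block, its length on the shelf is the total size of its items minus the total load of its bins. By (b), this differs from $\rho|I|$ by at most $y_2$ plus the non-tiny digits in $I$, and only treated bins among these can shorten it. Existing blocks have length at most $7H/M$. Hence, in cases (1) and (2), the items within distance $H$ provide a length at least $3Mx$ of shelf on each side of the group.

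To \textsl{fill} a bin $i'$, we choose a stretch of shelf around it, of length at most $z_{i'}-6y_0$, with no other untreated bin inside. We assign to $i'$ the items contained in the stretch, and remove them and $i'$ from the shelf. By (a) the packing stays admissible.

\smallskip\noindent\textbf{Case 1.} Call the largest digit of $W\setminus\{i\}$ the \textsl{obstacle} if it is on the shelf. Consider the stretches of length $a-6y_0$ around $i$, parametrized by the length $\alpha$ of the left part. The set of $\alpha$ for which an end falls inside a non-tiny item other than the obstacle has measure at most $y_1$. An obstacle which is an item of size at most $x/2$ excludes a further set of measure at most $x/2$. An obstacle at shelf distance more than $y_1$ from $i$ is missed altogether for an interval of $\alpha$ of length more than $y_1$. In these situations, and if there is no obstacle, some $\alpha$ gives a loss of at most $8y_0$.

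Otherwise a digit exceeding $x/2$ lies within distance $4y_1/\rho$ of $i$, which has probability $O(1/(M^4R))$. We then fill $i$ from the other side, with loss at most $8y_0+\sigma_1$. Here $\sigma_1$ is at most the sum of the digits of $W$ lying in $(y_0,y_1]$, which has conditional mean $O(H\log\lambda)$. If the group has a second bin, it now has no obstacle and is filled with loss at most $8y_0$. So this case contributes $O(y_0+x\log\lambda/(MR^2))=o(x/R^2)$.

\smallskip\noindent\textbf{Case 2.} The two largest digits of $W\setminus\{i\}$ exceed $y_1/2$. This has probability $O(M^{16}/R^2)$, so losses of size $O(y_2)$ contribute $o(x/R^2)$ and may be ignored. All other items have size at most $y_2$. Call one of the two digits an obstacle if it is an unassigned item or a bin of a later stage.

If there is one obstacle, fill the bins of the group lying to its left from the left, and those lying to its right from the right, starting with the outermost. The loss is $O(y_2)$. The same holds if there is no obstacle, or if there are two on the same side of $i$.

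There remains the case of two obstacles $i-s<i<i+t$. Then the group is $\{i\}$, and the obstacles are at shelf distances $\rho s+O(y_2)$ and $\rho t+O(y_2)$ from $i$. Using only the shelf between them, we lose at most $(a-\rho s-\rho t)_++O(y_2)$. If $z_{i-s}\leq a-\rho s-Cy_2$, then $i-s$ is an item, and filling from the left loses only $O(y_2)$. The same applies on the right. As both digits exceed $y_1/2$, we need only count the loss $(a-\rho s-\rho t)_+$ when
$$z_{i-s}\geq(1-o(1))(a-\rho s),\qquad z_{i+t}\geq(1-o(1))(a-\rho t).$$
By \eqref{tail}, \eqref{mix} and \eqref{integral}, pairs of items contribute at most
$$(1+o(1))\sum_{s,t\text{ odd}}\frac{(2\gamma)^2(a-\rho s-\rho t)_+}{(a-\rho s)(a-\rho t)}=(1+o(1))\frac{\kappa\gamma^2a}{3\rho^2}.$$
A given index is a bin of a later stage with probability $O(1/(Mx))$. So the pairs which involve such a bin contribute $O(a^2/(Mx\rho^2))$.

\smallskip\noindent\textbf{Case 3.} Put $y=y_1/M$. If at most one digit of $W\setminus\{i\}$ exceeds $y$, then the digits in $(y_0,y]$ have sum greater than $My$. The mean of this sum is $O(H\log\lambda)=o(y)$, so by \eqref{shao} the probability is $O(M^{-400})$. Otherwise two digits exceed $y$, and the remaining non-tiny digits, each truncated at $y_2$, have sum at least $y_2$. By Markov's inequality this has probability
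$$O\big((H/y)^2\,H\log\lambda/y_2\big)=O(M^{41}R^{-3}\log\lambda).$$
The loss is at most $Mx$, so this case contributes $o(x/R^2)$. This proves \eqref{loss}.
\end{proof}

\begin{theorem}\label{upper} Let $\eps>0$. With probability tending to $1$, for every even $N'\leq N$ the interval $[2,N']$ has an admissible packing whose unassigned items have total size at most $(1+\eps)\rho(N)N$.
\end{theorem}
\begin{proof} Let $x$ be the largest $x_j\leq N/\lambda^{10}$, and stop the construction once the bins with $z_i\leq x$ have been treated. By Proposition~\ref{incr}, each stage increases $f^3$ by at most $(1+o(1))\kappa\gamma^3\log M$. Since $\kappa\gamma^3<1$, the hypothesis $f(x_j)\leq R$ persists, and $f(x)\leq(1+o(1))\rho(N)$.

Consider the total size of the items in $[2,N]$ minus the total load of the bins there. As in (b) above, the digits at most $x$ contribute $f(x)N$, up to an error of second moment $O(Nx\lambda^2)=o(N^2)$. With probability tending to $1$, no digit exceeds $N\lambda$ and the items larger than $x$ contribute at most $N(\log\lambda)^2$.

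By Chebyshev's inequality we may also assume that, in every interval of length $x$ meeting $[2,N]$, the digits at most $x$ have sum at most $N$. Every block has length at most $x$ and contains only such digits. So the unassigned items of $[2,N]$ have total size at most $(1+o(1))\rho(N)N$. To restrict to $[2,N']$, empty all bins in the at most two maximal blocks which straddle its ends. This adds at most $2N$.
\end{proof}

\section{Counting singularities}

\begin{lemma}\label{transfer} Let $E$ be a set of finite sequences of positive integers. The number of its members of denominator at most $T$ is at most $CT^2\,\Prob((z_1,\dots,z_N)\in E\text{ for some }N)$.
\end{lemma}
\begin{proof} A sequence of denominator $q$ occurs as an initial segment with probability at least $c/q^2$. So the number in question is at most $C\,\E\sum q_N^2$, summed over those $N$ for which $q_N\leq T$ and the initial segment lies in $E$. Since $q_{N+2}\geq2q_N$, this sum is $O(T^2)$, and it vanishes unless such an $N$ exists.
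\end{proof}

Fix a small $\eps>0$, write $\tau=\tau(T)$, and put
$$N^\pm=\Big\lfloor(1\pm\eps)\frac{12\log2}{\pi^2}\log T\Big\rfloor,\qquad\rho=\rho(N^+).$$
Then $\rho N^\pm\sim(1\pm\eps)\tau$. Up to a bounded error, $\log q_N$ is the sum over $i\leq N$ of $\log[z_i;z_{i+1},\dots]$, which has mean $\pi^2/(12\log2)$ \cite{IK}. This function is uniformly approximated by functions of boundedly many digits with all moments finite. By \eqref{shao} with $p=8$, the probability that $q_{N^-}\geq T/(\log T)^2$ or $q_{N^+}\leq T$ is $O((\log T)^{-4})$. Hence, by Lemma~\ref{transfer}, all but $O(T^2/(\log T)^4)$ sequences of denominator at most $T$ have length between $N^-$ and $N^+$.

\begin{proof}[Proof of Theorem~\ref{C}] The pairs $(p,q)$ correspond to the sequences $(z_2,\dots,z_N)$ of Proposition~\ref{tri}(iii), and such a sequence has denominator $p$. By Lemma~\ref{transfer} and stationarity, we may discard $o(T^2)$ pairs and assume that $N^-\leq N\leq N^+$ and that the conclusions of Theorems~\ref{lower} and~\ref{upper} for $N^+$ hold on $[2,N]$. Lemma~\ref{topack} then gives $\mu_{\min}\geq(1-3\eps)\tau$.

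Conversely, Lemma~\ref{totri} gives a triangulation with $t_{v_1}\leq(1+3\eps)\tau$. By the computation in Lemma~\ref{topack}, its Milnor number is $t_{v_1}+X([2,N])+O(N)$. By \eqref{osc} and Lemma~\ref{transfer}, $|X([2,N])|\leq\eps\tau$ for all but $o(T^2)$ pairs. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}] The number in Theorem~\ref{A} equals $3T^2/(\pi^2\tau)$, so a set is negligible if it has size $o(T^2/\tau)$. We discard the cusps whose words have length outside $[N^-,N^+]$, and the $O(T\log T)$ cusps whose monodromy is a proper power. Each remaining cusp comes from at least $N^-/2$ words, all of denominator at most $T$. Let $a$ denote its largest digit of odd index. We prove four statements.

\smallskip\noindent(1) \textit{For fixed $s>0$, the number of cusps with $a\geq s\tau$ is asymptotic to $3T^2/(\pi^2s\tau)$.} Put $y=\lceil s\tau\rceil$. The words with $z_1\geq y$ correspond to the reduced fractions $0<p_N/q_N<1/y$, and their trace is $(1+O(1/y))q_N$. So the number of those of trace at most $T$ is asymptotic to $3T^2/(\pi^2y)$. By Lemma~\ref{transfer}, only $O(T^2N^+/y^2)=o(T^2/\tau)$ of those of length at most $N^+$ have a second digit at least $y$. The others give distinct cusps.

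\smallskip\noindent(2) \textit{Outside a negligible set, $|\max(Q,0)-a|\leq\eps\tau$.} Put $y=\rho^{2/3}N^+=o(\tau)$. The probability that two of the first $N^+$ digits exceed $y$ is $O(\rho^{-4/3})$. By \eqref{shao}, so is the probability that some partial sum of the terms $(-1)^iz_i$ with $z_i\leq y$ exceeds $\eps\tau/2$ in absolute value. Outside these events the inequality holds for every initial segment. By Lemma~\ref{transfer}, it therefore fails for $O(T^2\rho^{-4/3}/N^-)=o(T^2/\tau)$ cusps.

\smallskip\noindent(3) \textit{Outside a negligible set, a smoothable cusp has $Q\geq(1-3\eps)\tau$.} By Theorem~\ref{lower} and Lemma~\ref{transfer}, only $O(T^2/(\log T)^9)$ cusps have a word containing a packing which violates $H((1-\eps)\rho,N^+/\log N^+)$. For any other smoothable cusp, Proposition~\ref{tri}(ii) and Lemma~\ref{topack} give
$$Q\geq(1-\eps)\rho\,\big(N^--12-12N^+/\log N^+\big)-3N^+-18\geq(1-3\eps)\tau.$$

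\smallskip\noindent(4) \textit{Outside a negligible set, a cusp with $a\geq(1+3\eps)\tau$ is smoothable.} Choose its word with $z_1=a$. Suppose that $[2,N]$ has a packing as in Theorem~\ref{upper} for $N^+$. Then the triangulation of Lemma~\ref{totri} has $t_{v_1}\leq z_1$, and Proposition~\ref{tri}(i) applies. The event in Theorem~\ref{upper} depends only on $z_2,z_3,\dots$. So by \eqref{mix} and Lemma~\ref{transfer}, the number of words for which there is no such packing is $o(T^2\,\Prob(z_1\geq\tau))=o(T^2/\tau)$.

\smallskip
Recall that $r-m=Q-12$, and that the longest chain of $-2$-curves in $D'$ has $a-1$ components. By (2), (3) and (4), each of the three conditions of Theorem~\ref{B} is implied by $a\geq(1+4\eps)\tau$ and implies $a\geq(1-4\eps)\tau$, outside a negligible set. Letting $\eps\to0$ and using (1), we obtain Theorem~\ref{A} and the equivalence in Theorem~\ref{B}. Since $\mu=Q-1$, the last statement of Theorem~\ref{B} follows from this equivalence together with (1) and (2).
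\end{proof}

\end{document}
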